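\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\SUM}{\mathrm{SUM}}
\newcommand{\FOS}{\mathrm{FO}(\SUM)}
\newcommand{\FOR}{\mathrm{FO}_{\R}(\SUM)}
\newcommand{\FOlin}{\mathrm{FO}(\R_{\mathrm{lin}},F)}
\newcommand{\FOF}{\mathrm{FO}(\R,F)}
\newcommand{\BB}{\mathrm{FO}(\R,F,\SUM)}
\newcommand{\Net}{\mathcal{N}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\ReLU}{\mathrm{ReLU}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Real quantifiers and model-agnostic queries\\ in first-order logic with summation}
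\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
First-order logic with summation, $\FOS$, is a language for querying neural networks as weighted graphs. We compare it with black-box languages, which see only the function that a network computes. We show that, for fixed depth and input dimension, $\FOS$ expresses every black-box query of first-order logic over the real field. This was known for linear arithmetic, and the general case was left open by Grohe, Standke, Steegmans and Van den Bussche. We then characterize the model-agnostic $\FOS$ queries on ReLU networks, at every fixed depth and input dimension, as the black-box queries that may also sum over the affine pieces of the function. Lastly, we answer a question of Grohe by proving, without complexity assumptions, that the simulation fails for unbounded input dimension, already for linear queries and one hidden layer.
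\end{abstract}

\section{Introduction}

\emph{Weighted structures} are finite structures in which tuples carry real numbers. Their logical study goes back to Gr\"adel and Gurevich \cite{GG98} and Gr\"adel and Meer \cite{GM95}. A basic logic for them is \emph{first-order logic with summation}, $\FOS$. Its variables range over the finite universe, and its terms combine weights by arithmetic and by sums over definable sets. The logic is an abstraction of SQL.

A feedforward neural network is a weighted structure. Grohe, Standke, Steegmans and Van den Bussche \cite{GSSV25} therefore proposed $\FOS$ as a \emph{white-box} language for querying trained networks. Many properties of interest, such as robustness, are \emph{model-agnostic}: they depend only on the function that the network computes. The natural \emph{black-box} language for these is $\FOF$, first-order logic over the real field with a symbol $F$ for that function. For example,
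\begin{equation}\label{eq:robust}
\forall \vec x\,\Big(\textstyle\sum_{i=1}^m (x_i-a_i)^2\le \delta^2\;\to\;(F(\vec x)-F(\vec a))^2\le\varepsilon^2\Big)
\end{equation}
says that $F$ is robust at $\vec a$ in the Euclidean norm.

The main theorem of \cite{GSSV25} is that, on ReLU networks of fixed depth and input dimension, $\FOS$ subsumes the fragment $\FOlin$ in which multiplication is by constants only. The proof defines cylindrical decompositions of hyperplane arrangements in $\FOS$. It does not cover nonlinear queries such as \eqref{eq:robust}. Whether the theorem extends to $\FOF$ is asked in \cite[Section 8]{GSSV25}, and again by Grohe \cite[Section 5]{Grohe26}, who also asks whether it can be lifted to arbitrary input dimension. A bound on the depth is known to be necessary \cite{GSSV25}, and recursive languages for unbounded depth are studied in \cite{GSSV26}.

In the other direction, $\FOS$ expresses model-agnostic queries that $\FOF$ does not, for instance integrals \cite{GSSV25}. Being model-agnostic is a semantic condition, and to our knowledge no language was known that expresses exactly the model-agnostic $\FOS$ queries.

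Quantification over the reals has a longer history in \emph{constraint databases}. The natural--active collapse of Benedikt and Libkin \cite{BL00} replaces real quantifiers by quantifiers over a finite database, in first-order logic without aggregates. Constraint languages with aggregates were studied by Benedikt and Libkin \cite{BL99} and by Grumbach, Rafanelli and Tininini \cite{GRT99}, who obtain quantifier elimination for a language with iterated sums and products. For neural networks we need a collapse in which real variables occur under sums and the result lies in $\FOS$ itself.

\medskip
\noindent{\bf Our contribution.}
We first prove such a collapse (Theorem \ref{thm:qe}). It yields that $\FOS$ subsumes $\FOF$ for fixed depth and input dimension, not only for ReLU but for all piecewise polynomial activations with rational data (Corollary \ref{cor:sim}). Our main result is a converse for ReLU networks. We extend $\FOF$ by sums over the affine pieces of $F$, and show that the resulting language expresses exactly the model-agnostic $\FOS$ queries, for every fixed depth and input dimension (Theorem \ref{thm:main}). In particular, these queries have an effective syntax. The proof defines a network from the function alone. To reach all depths it uses the recent theorem that two hidden layers suffice for the maximum function \cite{BHRSY26}. Finally, we show that for unbounded input dimension $\FOS$ cannot even express that a network with one hidden layer has a zero (Theorem \ref{thm:lower}). This rests on lower bounds for constant-depth arithmetic circuits \cite{LST21,AF22}.

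\section{Logics on weighted structures and neural networks}\label{sec:prelim}

A \emph{weighted structure} has a finite nonempty universe $A$, finitely many relations, and finitely many weight functions $A^k\to\R$. Nullary weight functions are called \emph{parameters}. We call the variables $u,v,\dots$ that range over $A$ \emph{element variables}.

\begin{definition}[$\FOS$ and $\FOR$]
The terms and formulae of $\FOS$ are generated by
\begin{align*}
t&::= q\mid w(\vec u)\mid t+t\mid t\cdot t\mid t/t\mid [\phi]\mid \SUM_u\, t,\\
\phi&::= u=v\mid R(\vec u)\mid t\le t\mid \neg\phi\mid \phi\wedge\phi\mid\exists u\,\phi,
\end{align*}
where $q\in\Q$, $w$ is a weight function symbol and $R$ is a relation symbol. The term $[\phi]$ has value $1$ if $\phi$ holds and $0$ otherwise, $\SUM_u$ sums over $A$, and $r/0:=0$.

The logic $\FOR$ also has \emph{real variables} $x,y,\dots$, which are terms, and quantifiers $\exists x$ ranging over $\R$. In a term $t/s$, the denominator $s$ must have no free real variable.
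\end{definition}

The presentations in \cite{GSSV25,Grohe26} have conditional terms and an undefined value $\bot$. Conditionals are expressed by brackets, and a term that may be undefined is represented by a formula saying that it is defined together with a term for its value. So the same sentences are expressible.

We use Tarski's theorem \cite{Tarski51} in the following form: every relation definable in $(\R,+,\cdot,<)$ is a Boolean combination of polynomial inequalities with integer coefficients, and this combination can be computed.

\paragraph{Networks.}
A \emph{network} $\Net$ with $m\ge1$ inputs is a finite directed acyclic graph whose sources are $\inn_1,\dots,\inn_m$, with a further distinguished node $\out$ that is a sink. Edges have weights $w(u,v)$, and non-input nodes have biases $b(v)$. We let $w$ and $b$ be $0$ elsewhere. On $\vec x\in\R^m$, node $\inn_i$ has value $x_i$. Any other node $v$ forms $b(v)$ plus the weighted sum of the values of its predecessors, and applies the \emph{activation function} unless $v=\out$. The value at $\out$ is $f^{\Net}(\vec x)$. Unless stated otherwise, the activation is $\ReLU(z)=\max(0,z)$.

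We view $\Net$ as a weighted structure with its edge relation, a linear order on its inputs, and the functions $w$ and $b$. For fixed $m$, the nodes $\inn_i$ and $\out$ can be named by formulae, and we use them as constants. The \emph{depth} of a node is the length of a longest path ending in it. We write $\NN(m,\ell)$ for the networks with $m$ inputs in which all nodes have depth at most $\ell$. The subclass $\LL(m,\ell)$ consists of the layered networks with $\ell-1$ nonempty hidden layers and all edges between consecutive layers. Edge weights may be $0$.

\paragraph{Queries.}
A \emph{query} on a class $\CC$ of networks is a property of pairs $(\Net,\vec c)$, where $\Net\in\CC$ and $\vec c$ gives values to a fixed list of parameters. It is \emph{model-agnostic} if it depends only on $(f^{\Net},\vec c)$. A numerical query $t$ is covered by its graph $t=c$, with a new parameter $c$.

\paragraph{Black-box languages.}
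The language $\FOF$ is first-order logic over $(\R,+,\cdot,<)$ with parameters and an $m$-ary function symbol $F$, interpreted by $f^{\Net}$.

The function $f$ of a ReLU network is continuous and piecewise affine. A \emph{piece} of $f$ is an affine function that agrees with $f$ on a nonempty open set. The set $P(f)$ of pieces is finite and nonempty. By continuity, at every point $f$ agrees with some piece. We regard $P(f)$ as a weighted structure, with $m+1$ unary weight functions giving the coefficients of a piece.

\begin{definition}[$\BB$]
The language $\BB$ is $\FOR$ over the structure $P(f)$ and the parameters, extended with terms $F(t_1,\dots,t_m)$, where $F$ is interpreted by $f$.
\end{definition}

This language contains $\FOF$, and it has no access to the network. Sums and real quantifiers may be nested freely. For example,
$\exists\vec x\,\big(2\cdot\SUM_p\,[p(\vec x)\le F(\vec x)]=\SUM_p\,1\big)$
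says that at some point exactly half of the pieces are at most $f$.

\paragraph{Definable families.}
The following notions apply in both $\FOS$ and $\BB$. An \emph{index set} is a disjoint union of a fixed number of definable subsets of powers $A^k$, $k\ge0$, of the universe. A \emph{definable family} assigns a real vector to each index, by one tuple of terms for each part of the union. These formulae and terms have no free real variables. Affine functions are identified with their coefficient vectors. A quantifier or a sum over an index set expands into finitely many ordinary ones. Hence definable families are closed under unions, under passing to definable subfamilies, and under applying terms to tuples of members.

\section{Eliminating real quantifiers}

The goal of this section is the following theorem.

\begin{theorem}\label{thm:qe}
Every $\FOR$ sentence can be effectively translated into an $\FOS$ sentence that is equivalent to it on all weighted structures.
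\end{theorem}

We use the method of virtual substitution \cite{Weispfenning97}: a quantifier $\exists x$ is replaced by a search through finitely many test points, which are substituted symbolically. Here the test points are indexed by tuples of elements, as in \cite{BL00}. What makes this work under sums is that a sum does not increase the degree in $x$.

Fix a real variable $x$. In this section an \emph{expression} is a term or formula of $\FOR$ without real quantifiers, so its denominators contain no real variables. It is \emph{$x$-free} if $x$ does not occur in it. Other real variables may occur.

Fix a structure and an assignment to all variables except $x$. For a term $t$ and $r\in\R$, define a polynomial $t^r\in\R[X]$ as follows. The variable $x$ gives $X$. Any other atomic term gives its value. The term $[\phi]$ gives its value at $x=r$. The operations $+$, $\cdot$ and $\SUM_u$ act on polynomials, and $(t/s)^r$ is obtained by dividing each coefficient of $t^r$ by the value of $s$. Then $t^r(r)$ is the value of $t$ at $x=r$, and the degree of $t^r$ is bounded by a number that depends only on the term $t$.

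A \emph{probe} $\pi$ is a formal term $g(a_1,\dots,a_k)$, where $g\colon\R^k\to\R$ is definable in $(\R,+,\cdot,<)$ and the $a_i$ are $x$-free terms. A probe has a real value under each assignment. Before a probe is substituted into an expression, we rename its element variables so that they do not occur in that expression.

\begin{lemma}\label{lem:subst}
Let $\pi$ be a probe, and let $r$ denote its value.
\begin{enumerate}[label=(\roman*),nosep]
\item For each formula $\phi$ there is an $x$-free formula $\phi^\pi$ that holds if and only if $\phi$ holds at $x=r$.
\item For each term $t$ there is a polynomial $t^\pi$ in $X$, whose coefficients are $x$-free terms, that evaluates to $t^r$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use simultaneous induction. For terms we follow the definition of $t^r$. Thus $[\phi]^\pi:=[\phi^\pi]$, products are multiplied out, and $+$, $\SUM_u$ and division act on each coefficient. No new denominators arise. For formulae the translation fixes $u=v$ and $R(\vec u)$, and commutes with connectives and element quantifiers.

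Consider an atom $t\le t'$. Write $t^\pi-t'^\pi=\sum_{i\le d}c_iX^i$ and $\pi=g(\vec a)$. The relation
\[
\Big\{(\vec \gamma,\vec\alpha)\in\R^{d+1}\times\R^k\;\Big|\; \sum_{i\le d}\gamma_i\,g(\vec\alpha)^i\le0\Big\}
\]
is definable in the real field. By Tarski's theorem it is a Boolean combination of polynomial inequalities. Substituting the terms $\vec c,\vec a$ for $\vec\gamma,\vec\alpha$ gives $(t\le t')^\pi$.
\end{proof}

Let $\Pi$ be a finite set of probes. Given a structure and values for the real variables other than $x$, let $Z(\Pi)\subseteq\R$ be the finite set of values that the probes in $\Pi$ take under all assignments to their element variables. We call $\Pi$ \emph{complete} for a formula $\phi$ if, in every such situation and for every assignment to the element variables of $\phi$, the truth value of $\phi$ at $x=r$ is constant as $r$ ranges over any component of $\R\setminus Z(\Pi)$. Completeness for a term $t$ is defined in the same way, with the polynomial $t^r$ in place of the truth value. A superset of a complete set is complete.

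Let $\Pi^+$ consist of the probes $0$, $\pi$, $\pi\pm1$ and $(\pi+\pi')/2$ for $\pi,\pi'\in\Pi$, where the element variables of $\pi$ and $\pi'$ are renamed apart. Then $Z(\Pi^+)$ contains $Z(\Pi)$ and meets every component of its complement.

\begin{lemma}\label{lem:complete}
For every expression one can compute a complete finite set of probes.
\end{lemma}
\begin{proof}
For atomic terms and for $u=v$ and $R(\vec u)$, the empty set is complete. For every other construct except comparison, take the union of complete sets for the immediate subexpressions. This also works for $\SUM_u$ and $\exists u$, because completeness refers to all values of $u$.

Consider $t\le t'$. Let $\Pi$ be complete for $t$ and $t'$, and let $d$ bound their degrees. For $1\le j\le d$, let $\mathrm{root}_j\colon\R^{d+1}\to\R$ map the coefficients of a polynomial to its $j$th smallest real root. Its value is $0$ if the polynomial is zero or has fewer than $j$ distinct real roots. This function is definable in the real field. Obtain $\Pi'$ from $\Pi$ by adding, for each $j$ and each $\rho\in\Pi^+$, the probe that applies $\mathrm{root}_j$ to the coefficients of $t^\rho-t'^\rho$. The element variables of this probe include those of $\rho$ and the free ones of $t$ and $t'$.

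Fix an assignment and a component $J$ of $\R\setminus Z(\Pi')$. It lies in a component $J_0$ of $\R\setminus Z(\Pi)$, on which $t^r-t'^r$ is a fixed polynomial $q$. Some $\rho\in\Pi^+$ takes a value in $J_0$, and for that value $t^\rho-t'^\rho$ evaluates to $q$. So either $q=0$, or all real roots of $q$ belong to $Z(\Pi')$. In both cases $q$ has constant sign on $J$. Since $t\le t'$ holds at $x=r\in J$ exactly when $q(r)\le0$, the set $\Pi'$ is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:qe}]
Take a subformula $\exists x\,\phi$ in which $\phi$ has no real quantifiers, and let $\Pi$ be the complete set for $\phi$ from Lemma \ref{lem:complete}. If $\phi$ holds at some $x$, it holds at some point of $Z(\Pi^+)$. By Lemma \ref{lem:subst}, the subformula is equivalent to
\[
\bigvee_{\pi\in\Pi^+}\exists\vec u_\pi\;\phi^\pi,
\]
where $\vec u_\pi$ lists the free element variables of $\pi$. This formula has no real quantifiers and no new free variables, and its denominators contain no real variables. So the replacement gives an $\FOR$ sentence with one real quantifier fewer. Repeat until none is left.
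\end{proof}

We can now answer the question from \cite{GSSV25,Grohe26}. Call $\sigma\colon\R\to\R$ \emph{piecewise polynomial} if it is given by polynomials with rational coefficients on finitely many intervals with rational or infinite endpoints.

\begin{corollary}\label{cor:sim}
Fix $m,\ell\ge1$ and a piecewise polynomial activation function $\sigma$. Every $\FOF$ query on $\NN(m,\ell)$ is expressible in $\FOS$.
\end{corollary}
\begin{proof}
Using brackets, $\sigma(t)$ is a term without new denominators. Define
\begin{align*}
\val_0(v,\vec x)&:=\textstyle\sum_{i=1}^m[v=\inn_i]\,x_i,\\
\val_{j+1}(v,\vec x)&:=\val_0(v,\vec x)+\big[\textstyle\bigwedge_i v\ne \inn_i\big]\cdot\sigma\big(b(v)+\SUM_u\, w(u,v)\,\val_j(u,\vec x)\big).
\end{align*}
Then $\val_j(v,\vec x)$ is the value of each node $v\neq\out$ of depth at most $j$, and so
\begin{equation}\label{eq:eval}
f^{\Net}(\vec x)=b(\out)+\SUM_u\, w(u,\out)\,\val_{\ell-1}(u,\vec x).
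\end{equation}
Replacing $F$ by this term turns an $\FOF$ sentence into an $\FOR$ sentence. Now apply Theorem \ref{thm:qe}.
\end{proof}

\section{Expressivity of model-agnostic $\FOS$}

From here on the activation function is $\ReLU$.

\begin{theorem}\label{thm:main}
Let $m,\ell\ge1$ and $\LL(m,\ell)\subseteq\CC\subseteq\NN(m,\ell)$. For a query on $\CC$, the following are equivalent:
\begin{enumerate}[label=(\roman*),nosep]
\item\label{it:white} it is model-agnostic and expressible in $\FOS$;
\item\label{it:black} it is expressible in $\BB$.
\end{enumerate}
The translations in both directions are effective.
\end{theorem}

Section \ref{sec:btow} proves that \ref{it:black} implies \ref{it:white}, and Sections \ref{sec:canon} and \ref{sec:wtob} prove the converse. Both directions need sample points for hyperplane arrangements. Given a family $H$ of affine functions on $\R^n$, a \emph{face} of $H$ is a maximal nonempty set of points on which each member of $H$ has constant sign. Faces are convex. A face is open exactly when no nonzero member of $H$ vanishes on it, and the union of the open faces is dense.

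\begin{lemma}\label{lem:sample}
Fix $n\ge 1$. For every definable family $H$ of affine functions on $\R^n$ there is a definable family of points that meets every face of $H$.
\end{lemma}
\begin{proof}
Turn each member $h_0+\sum_j h_jy_j$ of $H$ into the linear form $\sum_{j=0}^n h_jz_j$ on $\R^{n+1}$, and add the forms $z_0,\dots,z_n$. Given $\vec y\in\R^n$, let $C$ be the set of points at which all these forms have the same signs as at $(1,\vec y)$. Its closure $\overline C$ is a polyhedral cone contained in an orthant, hence pointed, and $C$ is the relative interior of $\overline C$.

On each extreme ray of $\overline C$ some $n$ linearly independent forms vanish. The ray is therefore generated, up to sign, by the vector of signed maximal minors of these $n$ forms. Choose $\dim C\le n+1$ linearly independent generators of this kind. Their sum $\vec z$ lies in the relative interior of $\overline C$. Hence $z_0>0$, and $(z_1/z_0,\dots,z_n/z_0)$ lies in the face of $H$ that contains $\vec y$.

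This point is given by terms in the coefficients of at most $n(n+1)$ forms, once the number of rays and their signs are chosen. Taking all these choices gives the family.
\end{proof}

\subsection{From black-box queries to $\FOS$}\label{sec:btow}

The linear regions of a network were already defined in $\FOS$ in \cite{GSSV25}. We give a short proof of the form we need.

\begin{lemma}\label{lem:pieces}
For fixed $m$ and $\ell$ there is an $\FOS$-definable family whose set of members is $P(f^{\Net})$, for every $\Net\in\NN(m,\ell)$.
\end{lemma}
\begin{proof}
For a point $\vec z$ we define affine functions that record the activation pattern at $\vec z$. Let $B_{\inn_i,\vec z}$ be the $i$th coordinate function. For any other node $v$, let
\[
A_{v,\vec z}:=b(v)+\sum_u w(u,v)B_{u,\vec z},\qquad B_{v,\vec z}:=[A_{v,\vec z}(\vec z)>0]\cdot A_{v,\vec z}.
\]
Unfolding this recursion $\ell$ times gives terms, in $v$ and $\vec z$, for the coefficients. Note that $f^{\Net}(\vec z)=A_{\out,\vec z}(\vec z)$.

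Let $H_0$ be empty, and let $S_j$ be the family that Lemma \ref{lem:sample} gives for $H_j$. Obtain $H_{j+1}$ from $H_j$ by adding $A_{v,\vec s}$ for all non-input nodes $v$ and all $\vec s\in S_j$. We claim that if $\vec y$ and $\vec z$ lie in the same face of $H_j$, then $B_{v,\vec y}=B_{v,\vec z}$ for all nodes $v$ of depth at most $j$.

This is clear for $j=0$. Let $\vec y,\vec z$ lie in the same face of $H_{j+1}$, and let $v$ be a non-input node of depth at most $j+1$. Pick $\vec s\in S_j$ in the face of $H_j$ that contains both points. By induction $A_{v,\vec y}=A_{v,\vec s}=A_{v,\vec z}$. This function belongs to $H_{j+1}$, so it has the same sign at $\vec y$ and $\vec z$. The claim follows.

The predecessors of $\out$ have depth at most $\ell-1$. Hence $f^{\Net}$ agrees with $A_{\out,\vec s}$ on the face of $H_{\ell-1}$ that contains $\vec s$. Since the open faces have dense union, the pieces are exactly the functions $A_{\out,\vec s}$ for those $\vec s\in S_{\ell-1}$ that lie in an open face. This is a definable condition.
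\end{proof}

Let $(p_i)_{i\in I}$ be the family of Lemma \ref{lem:pieces}. Given a $\BB$ sentence, replace $F$ by the term \eqref{eq:eval}, variables for pieces by indices in $I$, and equality of pieces by equality of coefficients. To allow for repetitions in the family, replace a sum $\SUM_p\,t(p)$ by
\[
\sum_{i\in I}\frac{t(p_i)}{\sum_{j\in I}[p_j=p_i]}.
\]
The new denominators contain no real variables. So we obtain an $\FOR$ sentence, and Theorem \ref{thm:qe} turns it into an $\FOS$ sentence. As every $\BB$ query is model-agnostic, \ref{it:black} implies \ref{it:white}.

\subsection{A definable normal form}\label{sec:canon}

In this subsection and the next, ``definable'' means definable in $\BB$, and $f$ is the function of a network with $m$ inputs. We write $P:=P(f)$. The pieces are linearly ordered by the lexicographic order on their coefficients. Hence every index set has a definable linear order, and we can select one representative from each class of a definable equivalence relation.

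Call a point \emph{generic} if distinct pieces take distinct values at it. The generic points form the open faces of the family $\{p-q\mid p,q\in P\}$. Lemma \ref{lem:sample} gives a definable family $S$ of generic points that meets all these faces. On such a face the sets $\{f=p\}$, $p\in P$, are relatively closed, disjoint, and cover the face. As the face is connected, $f$ agrees with a single piece on it. For $\vec s\in S$ this piece is definable, coefficient by coefficient, as
\[
p_{\vec s}:=\SUM_p\,[p(\vec s)=F(\vec s)]\cdot p.
\]

Every continuous piecewise affine function is a signed sum of minima of boundedly many affine functions \cite{WS05}; see \cite{BGH25} for constructions through convex decompositions. We need a representation of this kind that is definable. The following identity provides one. It is an inclusion--exclusion formula based on the Euler characteristic, in the style of \cite{Edelsbrunner95}.

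\begin{lemma}\label{lem:euler}
Let $Q$ be the convex hull of affine functions $a_1,\dots,a_N$ on $\R^m$, taken in the $(m+1)$-dimensional space of affine functions. For each nonempty face $\sigma$ of the polytope $Q$, including $Q$ itself, let $q_\sigma$ be a point in the relative interior of $\sigma$. Then
\[
\max_i a_i(\vec x)=\sum_{\sigma_0\subsetneq\dots\subsetneq\sigma_k}(-1)^k\min_{0\le j\le k}q_{\sigma_j}(\vec x)
\]
for all $\vec x\in\R^m$. The sum is over all chains of nonempty faces, so $0\le k\le m+1$.
\end{lemma}
\begin{proof}
The simplices with vertices $q_{\sigma_0},\dots,q_{\sigma_k}$ form a barycentric subdivision $\Delta$ of $Q$. Fix $\vec x$ and $t\in\R$. Let $U:=\{q\in Q\mid q(\vec x)>t\}$, and let $\Delta_t$ be the subcomplex of $\Delta$ induced by the vertices in $U$.

Each point of $U$ has a positive barycentric coordinate at some vertex in $U$. Shrinking its coordinates at the other vertices to zero, and renormalizing, keeps the point in $U$. This is a deformation retraction of $U$ onto $\Delta_t$. The set $U$ is convex, and it is nonempty exactly when $\max_i a_i(\vec x)>t$. Computing the Euler characteristic of $\Delta_t$ therefore gives
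\[
\big[\max_i a_i(\vec x)>t\big]=\sum_{\sigma_0\subsetneq\dots\subsetneq\sigma_k}(-1)^k\big[\min_j q_{\sigma_j}(\vec x)>t\big].
\]
Take $T<\min_i a_i(\vec x)$. Setting $t=T$ shows that the signs $(-1)^k$ sum to $1$. Integrating over $t\in[T,\infty)$ and adding $T$ to both sides proves the identity.
\end{proof}

\begin{proposition}\label{prop:normal}
There are a definable index set $I$, definable signs $\epsilon_i\in\{1,-1\}$ and definable affine functions $a_{i,1},\dots,a_{i,m+2}$, for $i\in I$, such that
\[
f=\sum_{i\in I}\epsilon_i\min(a_{i,1},\dots,a_{i,m+2}).
\]
\end{proposition}
\begin{proof}
We first apply the standard convexification
\[
g:=f+\sum_{p,q\in P}|p-q|.
\]
To see that $g$ is convex, restrict it to a line. Suppose that at some point $f$ passes from the piece $p$ to the piece $q$, changing its slope by $\delta$. Then $p-q$ vanishes at that point, and the slope of $|p-q|$ increases by $2|\delta|$. No other absolute value decreases its slope. So the slope of $g$ never decreases.

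For $\vec s\in S$, the function $g$ agrees on the open face of $\vec s$ with the definable affine function
\[
g_{\vec s}:=p_{\vec s}+\sum_{p,q\in P}\sgn\big(p(\vec s)-q(\vec s)\big)\,(p-q).
\]
Convexity gives $g_{\vec s}\le g$ everywhere. As the open faces have dense union, $g=\max_{\vec s\in S}g_{\vec s}$.

Let $Q$ be the convex hull of the $g_{\vec s}$. Each nonempty face of $Q$ is the set $\sigma(\vec y)$ of maximizers of $\langle\vec y,\cdot\rangle$ on $Q$, for some $\vec y\in\R^{m+1}$. It depends only on the signs of $\langle \vec y,g_{\vec s}-g_{\vec s'}\rangle$ for $\vec s,\vec s'\in S$. So Lemma \ref{lem:sample} gives a definable family of vectors $\vec y$ that represents all nonempty faces of $Q$. The condition $g_{\vec s}\in\sigma(\vec y)$ is definable, and hence so are inclusion and equality of faces. Select one representative for each face $\sigma$. Let $q_\sigma$ be the average of those $g_{\vec s}$ that lie in $\sigma$. Every vertex of $\sigma$ occurs in this average, so $q_\sigma$ lies in the relative interior of $\sigma$.

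Chains of faces have at most $m+2$ members, so they form a definable index set. Lemma \ref{lem:euler} now writes $g$ as a definable signed sum of minima. Finally,
\[
f=g+\sum_{p,q\in P}\min(p-q,\,q-p),
\]
and shorter minima are padded by repeating an argument.
\end{proof}

Networks with one hidden layer need a separate normal form. Call a nonconstant affine function \emph{normalized} if the first nonzero coefficient of its linear part is $1$. Distinct normalized functions vanish on distinct hyperplanes. Let $D$ be the definable family, without repetitions, of the normalized multiples of the nonconstant differences $p-q$, $p,q\in P$.

\begin{proposition}\label{prop:shallow}
There are definable numbers $\gamma_h$, $h\in D$, and a definable affine function $a$ such that $f=a+\sum_{h\in D}\gamma_h|h|$ whenever $f$ is computed by a network in $\NN(m,2)$.
\end{proposition}
\begin{proof}
Since $\ReLU(z)=(z+|z|)/2$, we can write $f=a+\sum_{h\in E}\gamma_h|h|$, where $a$ is affine, $E$ is a finite set of normalized functions and all $\gamma_h\neq0$. Near a point at which exactly one $h\in E$ vanishes, $f$ has two pieces that differ by $2\gamma_hh$. Hence $E\subseteq D$. Put $\gamma_h:=0$ for $h\in D\setminus E$. Then for every $\vec s\in S$,
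\begin{equation}\label{eq:shallow}
p_{\vec s}=a+\sum_{h\in D}\gamma_h\sgn(h(\vec s))\,h.
\end{equation}
For each $h\in D$ there are $\vec s,\vec s'\in S$ with $h(\vec s)>0>h(\vec s')$ at which all other members of $D$ have equal signs. To find them, cross the hyperplane of $h$ at a point on no other hyperplane of $D$. For every such pair, \eqref{eq:shallow} gives $p_{\vec s}-p_{\vec s'}=2\gamma_hh$. Taking the first such pair defines $\gamma_h$. Then \eqref{eq:shallow}, for the first $\vec s\in S$, defines $a$.
\end{proof}

\subsection{From $\FOS$ to black-box queries}\label{sec:wtob}

We turn the normal forms into networks by means of the following recent result; see also \cite{Zimmermann26}.

\begin{theorem}[\cite{BHRSY26}]\label{thm:two}
For every $n$, some layered ReLU network with two hidden layers computes the maximum of $n$ real numbers.
\end{theorem}

Changing signs gives a network $G$ with two hidden layers for the minimum of $m+2$ numbers. We rely only on the existence of real weights for $G$. For a fixed architecture, the set of correct weights is definable in the real field. By Tarski's theorem we can search through the architectures and find correct weights that are real algebraic. They lie in a field $\Q(\alpha)$ for a single real algebraic number $\alpha$, say of degree $d$. The next lemma allows us to compute with $\alpha$.

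\begin{lemma}\label{lem:alpha}
For every $\FOS$ sentence $\phi$ one can compute an $\FOS$ sentence $\phi'$, with symbols $w_0,\dots,w_{d-1}$ in place of each weight function symbol $w$, such that $\phi'$ holds if and only if $\phi$ holds with each $w$ interpreted as $\sum_{i<d}\alpha^iw_i$.
\end{lemma}
\begin{proof}
Let $\mu\in\Q[X]$ be the minimal polynomial of $\alpha$. We represent each term by a polynomial $q$ of degree less than $d$, whose coefficients are terms, such that $q(\alpha)$ is its value. Sums and products are computed modulo $\mu$. The sign of $q(\alpha)$ is expressed by Tarski's theorem, as in Lemma \ref{lem:subst}. This handles comparisons and brackets.

It remains to represent $1/q(\alpha)$ when $q(\alpha)\ne0$. Let $\sum_{i\le d}\chi_iT^i$ be the characteristic polynomial of multiplication by $q$ on $\R[X]/(\mu)$. The $\chi_i$ are polynomials in the coefficients of $q$, and $\chi_d=1$. By the Cayley--Hamilton theorem, $\sum_i\chi_iq(\alpha)^i=0$. If $j$ is least with $\chi_j\neq0$, it follows that
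\[
\frac1{q(\alpha)}=-\frac1{\chi_j}\sum_{i>j}\chi_i\,q(\alpha)^{i-j-1}.
\]
The finitely many cases for $j$, and the case $q(\alpha)=0$, are distinguished by brackets.
\end{proof}

Suppose that $f$ is computed by a network in $\NN(m,\ell)$. We define a network $\Net_f\in\LL(m,\ell)$ that computes $f$.
\begin{enumerate}[label=(\arabic*)]
\item If $\ell=1$, then $f$ has a single piece. Its coefficients are the weights and the bias of $\Net_f$.
\item If $\ell=2$, use Proposition \ref{prop:shallow}. For each $h\in D$ there are hidden nodes $\ReLU(h)$ and $\ReLU(-h)$, both with output weight $\gamma_h$. Two more nodes $\ReLU(a)$ and $\ReLU(-a)$ have output weights $1$ and $-1$.
\item If $\ell=3$, use Proposition \ref{prop:normal}. For each $i\in I$ take a copy of the hidden nodes of $G$. Compose the first layer of this copy with the affine map $(a_{i,1},\dots,a_{i,m+2})$, and multiply its output weights by $\epsilon_i$. Edges between different copies have weight $0$. The bias of $\out$ is $\sum_{i}\epsilon_i$ times the output bias of $G$.
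\item If $\ell>3$, start from the previous network and add $\ell-3$ hidden layers. Each holds the two values $\ReLU(f)$ and $\ReLU(-f)$, whose difference is $f$.
\end{enumerate}
In every case the nodes of $\Net_f$ form a definable index set, and its edges and input order are definable. Each weight and bias has the form $\sum_{i<d}\alpha^it_i$, where the $t_i$ are $\BB$ terms without free real variables.

Now let $\phi$ be an $\FOS$ sentence that is model-agnostic on $\CC$. In the sentence $\phi'$ of Lemma \ref{lem:alpha}, let the element variables range over the index set of nodes, and replace the relation and weight symbols by their definitions. A parameter $c$ is represented by $(c,0,\dots,0)$. No denominator acquires a free real variable, so the result is a $\BB$ sentence $\psi$. For $\Net\in\CC$ and $f=f^{\Net}$, the network $\Net_f$ belongs to $\CC$ and computes $f$. Therefore
\[
(\Net,\vec c)\models\phi\iff(\Net_f,\vec c)\models\phi\iff(f,\vec c)\models\psi.
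\]
Thus \ref{it:white} implies \ref{it:black}, and Theorem \ref{thm:main} is proved.

The sentence $\psi$ can be computed from any $\phi$, whether or not $\phi$ is model-agnostic. Also, the language $\BB$ does not depend on $\ell$. This gives two consequences.

\begin{corollary}\label{cor:syntax}
Let $m$, $\ell$ and $\CC$ be as in Theorem \ref{thm:main}.
\begin{enumerate}[label=(\roman*),nosep]
\item There is a computable map $\phi\mapsto\phi^*$ on $\FOS$ sentences such that $\phi^*$ is always model-agnostic on $\CC$, and is equivalent to $\phi$ on $\CC$ whenever $\phi$ is model-agnostic on $\CC$.
\item If $\ell\ge3$, every property of $(f^{\Net},\vec c)$ that is expressible in $\FOS$ on $\CC$ is expressible in $\FOS$ on $\NN(m,\ell')$, for every $\ell'$.
\end{enumerate}
\end{corollary}
\begin{proof}
For (i), translate $\psi$ back as in Section \ref{sec:btow}. For (ii), note that when $\ell\geq3$ the network $\Net_f$ computes $f$ for every network function $f$, whatever its original depth. So $\psi$ defines the property for all these functions, and we translate $\psi$ back at depth $\ell'$.
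\end{proof}

\section{Unbounded input dimension}

When the number of inputs is not fixed, a black-box language must quantify over whole input vectors. Whichever way this is set up, the linear query $\exists\vec x\,F(\vec x)=0$ is among the simplest it will contain. We show that this query is already out of reach. Since the inputs of a network are ordered, the proof cannot rely on symmetries of the network, and we use algebraic complexity instead.

An \emph{arithmetic circuit} computes a polynomial from variables and field constants by addition and multiplication gates of unbounded fan-in. Building on Limaye, Srinivasan and Tavenas \cite{LST21}, Andrews and Forbes proved superpolynomial constant-depth lower bounds for all nonzero members of determinantal ideals. We need the following case.

\begin{theorem}[\cite{AF22}]\label{thm:af}
Over a field of characteristic zero, let $g_n$ be a nonzero polynomial multiple of the determinant of the generic $n\times n$ matrix, for each $n\geq 2$. Then the family $(g_n)$ has no arithmetic circuits of constant depth and polynomial size.
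\end{theorem}

\begin{theorem}\label{thm:lower}
No $\FOS$ sentence expresses on $\bigcup_{m\ge1}\LL(m,2)$ that $f^{\Net}$ has a zero. This remains true if all weights are rational and the sentence may use a linear order on all nodes.
\end{theorem}
\begin{proof}
We use the generic-point argument familiar from algebraic computation trees \cite{BCSS98}. Suppose that $\phi$ is such a sentence. For $n\ge2$ and $M\in\Q^{n\times n}$, let $\Net_M\in\LL(n-1,2)$ be the network with $2n$ hidden nodes that computes
\[
\sum_{i=1}^n\Big|\sum_{j<n}M_{ij}x_j+M_{in}\Big|
\]
using $|z|=\ReLU(z)+\ReLU(-z)$. Its graph and the order on its $3n$ nodes depend only on $n$. Each weight and bias is $0$, $1$ or $\pm M_{ij}$. If the last column of $M$ lies in the span of the others, then $\Net_M\models\phi$. If $\det M\neq0$, then $\Net_M\not\models\phi$.

An \emph{instance} is a subterm or subformula of $\phi$ together with an assignment to its free variables. There are $n^{O(1)}$ instances. Fix a rational matrix $M_0$ whose last column lies in the span of the others. To each term instance $t$ we assign polynomials $P_t,Q_t$ in the entries of $M$, such that $Q_t(M_0)\neq0$ and $t$ has value $P_t(M_0)/Q_t(M_0)$ in $\Net_{M_0}$:
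\begin{itemize}[nosep]
\item constants and weights have denominator $1$;
\item a bracket is given its constant value at $M_0$, with denominator $1$;
\item sums and products of fractions are formed over the product of their denominators, without cancelling;
\item $t/s$ is given $(P_tQ_s,\,Q_tP_s)$ if $P_s(M_0)\neq0$, and $(0,1)$ otherwise.
\end{itemize}
The \emph{tests} at $M_0$ are the polynomials $P_tQ_{t'}-P_{t'}Q_t$ for instances of comparisons $t\le t'$, and the polynomials $P_s$ for instances of divisions $t/s$. Each instance costs a constant number of layers and $O(n^2)$ wires. Hence every test has a circuit of size $n^{O(1)}$ and depth $O(1)$, with constants depending only on $\phi$.

Some nonzero test vanishes at $M_0$. For otherwise all tests and all $Q_t$ have constant sign on a neighbourhood of $M_0$. By induction on $\phi$, each term instance then has value $P_t/Q_t$ throughout this neighbourhood, and each formula instance has a constant truth value there. This is impossible, because the neighbourhood contains nonsingular rational matrices.

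The tests are determined by the truth values of the formula instances and by the cases taken at the divisions. So, for fixed $n$, only finitely many tests arise as $M_0$ varies. Let $g$ be the product of the nonzero ones. It vanishes on $(B\mid B\vec y)$ for all rational $B\in\Q^{n\times(n-1)}$ and $\vec y\in\Q^{n-1}$, and therefore for all complex $B$ and $\vec y$. These matrices include all singular matrices whose first $n-1$ columns are independent, and these are Zariski dense in the irreducible hypersurface $\det M=0$. Hence $\det$ divides $g$. Being irreducible, it divides one of the nonzero tests.

We have found, for every $n\geq 2$, a nonzero multiple of the determinant with a circuit of constant depth and polynomial size. This contradicts Theorem \ref{thm:af}.
\end{proof}

\section{Conclusion}

Table \ref{tbl:results} summarizes the relation between black-box and white-box queries. For fixed depth and input dimension, $\FOS$ simulates the whole of real arithmetic, and summation over pieces is exactly what its model-agnostic fragment adds. For unbounded input dimension, the simulation fails already for one linear existential query.

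\begin{table}[ht]
\centering
\begin{tabular}{ll}
\hline
Networks & Expressivity\\
\hline
fixed $m$ and $\ell$, ReLU & $\FOlin\le\FOF\le\BB\equiv^*\text{model-agnostic }\FOS$\\
fixed $m$ and $\ell$, piecewise polynomial & $\FOF\le^*\FOS$\\
unbounded $m$, $\ell=2$, ReLU & $\exists\vec x\,F(\vec x)=0$ is not expressible in $\FOS$\,$^*$\\
\hline
\end{tabular}
\caption{Black-box languages and $\FOS$. An asterisk marks a result of this paper. The inclusion $\FOlin\le\FOS$ in the first row is due to \cite{GSSV25}.}
\label{tbl:results}
\end{table}

We leave two questions open. Theorem \ref{thm:qe} requires that denominators have no free real variables. Without this restriction the degree in $x$ can grow with the structure, and we do not know whether real quantifiers can still be eliminated. It would also be interesting to have an analogue of Theorem \ref{thm:main} for piecewise polynomial activations, where our construction of a network from its function does not apply.

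\end{document}
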